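# Concentration on Hypersurfaces for All Small ε in a Singularly Perturbed Neumann Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem
$$\varepsilon^2\Delta u-u+u^p=0,\quad u>0\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\mathbf n}=0\ \text{ on }\partial\Omega,$$
in a smooth bounded domain $\Omega\subset\mathbb R^N$, with no upper bound on $p>1$. Because of resonance, layer solutions in domains without symmetry have been known only for $\varepsilon$ outside infinitely many gaps. Let $\Omega$ be convex with positive mean curvature. We prove that, for all $p$ outside a set of Hausdorff dimension zero, there is a solution concentrating on the whole of $\partial\Omega$ for *every* small $\varepsilon$. For these domains and exponents, this is the hypersurface case of Ni's conjecture with no gap condition. The same method gives nonconstant solutions for every small $\varepsilon$ in an open dense set of domains when $3\le N\le 8$, again outside a zero-dimensional set of exponents. The proof uses two families of solutions whose resonance curves cross transversally in the $(\varepsilon,p)$-plane.

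## 1 Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a smooth bounded domain with inward unit normal $\mathbf n$. For $p>1$ and small $\varepsilon>0$ we study
$$\mathcal S(u):=\varepsilon^2\Delta u-u+u^p=0,\quad u>0\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial \mathbf n}=0\ \text{ on }\partial\Omega. \tag{1.1}$$

### 1.1 Background and assumptions

Problem (1.1) comes from the Keller–Segel and Gierer–Meinhardt models. For subcritical $p$, Lin, Ni and Takagi [LNT] found a nonconstant solution for every small $\varepsilon$. Ni and Takagi [NT1, NT2] showed that it is a boundary spike. For supercritical $p$ their variational method fails, and existence for all small $\varepsilon$ has been obtained under symmetry; see for instance [AMN, MNW].

Ni [N1, N2] conjectured that for each $1\le k\le N-1$, and $p$ in a suitable range, (1.1) has for small $\varepsilon$ a solution concentrating on a $k$-dimensional set. Malchiodi and Montenegro [MMo1, MMo2] constructed layers on the whole boundary for all $p>1$. Malchiodi [M] and Mahmoudi and Malchiodi [MM] treated nondegenerate minimal submanifolds of $\partial\Omega$. Interior segments and surfaces meeting $\partial\Omega$ orthogonally were studied by Wei and Yang [WY] and by Guo and Yang [GY].

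All these constructions omit infinitely many values of $\varepsilon$ accumulating at $0$. At such values the linearized operator has a kernel; see the remarks after Theorem 1.1 in [MM]. The same obstruction occurs for Schrödinger equations [DKW] and for constant mean curvature tubes [MMP]. Our aim is to obtain solutions at these values as well.

Put $\Gamma=\partial\Omega$. Let $g$ be its metric, $A$ its second fundamental form (positive for a ball), and $H=\operatorname{tr}_gA$. We use the following assumptions.

**(A1):** $H>0$ on $\Gamma$.

**(A2):** There is a smooth tangent field $T$ on $\Gamma$ such that $A+\frac12\mathcal L_Tg$ is positive definite, where $\mathcal L$ is the Lie derivative.

**(A3):** $N\ge3$, and $\Gamma$ contains a closed connected embedded hypersurface $K$ which is minimal in $\Gamma$ and has invertible Jacobi operator $\mathcal J=\Delta_K+Q$.

*Every convex domain satisfies* (A2). Place the origin in $\Omega$, let $z$ be the position vector, and put $\varsigma=-z\cdot\mathbf n>0$. The tangential part $z^\top$ satisfies $\frac12\mathcal L_{z^\top}g=g-\varsigma A$. With $\eta=1/\max\varsigma$ and $T=\eta z^\top$ we get
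$$A+\tfrac12\mathcal L_Tg=(1-\eta\varsigma)A+\eta g>0 .$$
This inequality persists under small $C^2$ perturbations of the domain.

### 1.2 The profile functions

The positive even decaying solution of $w''-w+w^p=0$ is
$$w(x)=c_p\,e^{-|x|}\bigl(1+e^{-(p-1)|x|}\bigr)^{-2/(p-1)},\qquad c_p=(2p+2)^{1/(p-1)}. \tag{1.2}$$
Set
$$q=\frac{p+1}2,\qquad \lambda=q^2-1,\qquad \sigma=\int_{\mathbb R}w'^2 .$$
The operator $L=-\partial_x^2+1-pw^{p-1}$ has the simple eigenvalues $-\lambda$ and $0$, with eigenfunctions $w^q$ and $w'$. It is positive definite on their orthogonal complement.

We write $\hat w$ for the radial ground state of $\Delta\hat w-\hat w+\hat w^p=0$ in $\mathbb R^2$. The operator $\hat L=-\Delta+1-p\hat w^{p-1}$ has one negative eigenvalue $-\hat\lambda$; see Appendix A.

Let $t(z)=\operatorname{dist}(z,\Gamma)$, and let $y(z)\in\Gamma$ be a nearest point to $z$. Define
$$W_0=w\Bigl(\frac t\varepsilon\Bigr),\qquad W_1=w\Bigl(\frac t\varepsilon-d_*(y)\Bigr),\qquad W_2=\hat w\Bigl(\frac{\operatorname{dist}(z,K_\varepsilon)}\varepsilon\Bigr),$$
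where
$$d_*=\frac12\log\frac{2c_p^2}{\sigma\varepsilon H}. \tag{1.3}$$
Here $W_1$ requires (A1) and $W_2$ requires (A3). The hypersurface $K_\varepsilon\subset\Gamma$ is the normal graph over $K$ of $\varepsilon\Phi_0$, where $\Phi_0$ is independent of $\varepsilon$ and is determined in Section 3.2.

A solution $u$ of (1.1) is *of type* $\iota\in\{0,1,2\}$ if
$$\sup_\Omega|u-W_\iota|\le|\log\varepsilon|^{-1}.$$
Solutions of type 0 and type 1 both concentrate on the whole of $\Gamma$. Indeed $u^{p-1}\le\frac12$ for $t\ge\varepsilon|\log\varepsilon|$, so comparison on balls gives $u\le C\exp[-c(t/\varepsilon-|\log\varepsilon|)]$.

### 1.3 Main Theorems

**Theorem 1.1.** *Assume* (A1) *and* (A2)*; for example, let $\Omega\subset\mathbb R^N$ be convex with positive mean curvature. There is a set $\mathcal E\subset(1,\infty)$ of Hausdorff dimension zero with the following property. For each $p\in(1,\infty)\setminus\mathcal E$ there is $\varepsilon_0>0$ such that, for every $0<\varepsilon<\varepsilon_0$, problem (1.1) has a solution of type 0 or of type 1.*

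The second theorem needs no sign condition on the curvature.

**Theorem 1.2.** *Assume* (A3)*. For every $p>1$ outside a set of Hausdorff dimension zero, and every sufficiently small $\varepsilon$, problem (1.1) has a solution of type 0 or of type 2. If $3\le N\le8$, then* (A3) *holds for an open dense set of smooth bounded domains in the $C^\infty$ topology.*

Thus, in both classes of domains, the existence theorem of [LNT] holds for almost every supercritical exponent.

Radial solutions of type 1 were found in [AMN, MNW]. An analogue for the Allen–Cahn equation in mean convex domains, along a sequence of $\varepsilon$, is due to Malchiodi and Wei [MW]. Our proof also gives the following statement, which holds for every exponent.

**Theorem 1.3.** *Assume* (A1) *and let $p>1$. For every $m$, the set of $\varepsilon\in(0,\epsilon)$ for which (1.1) has no solution of type 1 has outer measure $O(\epsilon^m)$ as $\epsilon\to0$.*

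We do not know whether $\mathcal E$ can be taken empty, or whether Theorem 1.1 holds in every domain. We also do not claim that a solution of one fixed type exists for all small $\varepsilon$.

We now describe the mechanism informally. Let $\rho_j$ be the eigenvalues of $-\Delta_\Gamma$. The linearization at a layer of type 0 has eigenvalues $\varepsilon^2\rho_j-\lambda(p)+O(\varepsilon)$. They vanish along curves in the $(\varepsilon,p)$-plane which nearly follow the level sets of $\varepsilon/\sqrt{\lambda(p)}$.

A layer of type 1 has the same resonances to leading order. However, it lies at depth $\frac12\varepsilon|\log\varepsilon|$, where the parallel hypersurface is smaller than $\Gamma$. As $p$ increases along a level set, this depth increases. The resonant eigenvalues therefore move at a speed of order $\varepsilon|\log\varepsilon|$, which dominates the $O(\varepsilon)$ terms. Type 1 has a second kind of resonance, $\varepsilon^2\rho_j\approx2\varepsilon H$, caused by translation of the layer. These eigenvalues turn out to move in the same direction.

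So the two sets of resonance curves are transversal. The approximate solutions are accurate to every order, and hence both constructions fail only in tiny neighbourhoods of polynomially many crossing points. For most $p$ the line $\{p=\text{const}\}$ meets only finitely many of these neighbourhoods. For type 2, transversality comes from the fact that $\hat\lambda/\lambda$ is not constant.

High order approximation, differentiation of eigenvalues in $\varepsilon$, and counting by Weyl's law are due in this setting to [MMo1, MMo2]. Section 3.2 is the expansion of [MM], with the dependence on $p$ recorded. The new ingredients are the use of two families with $p$ as a second parameter, the nonradial solutions of type 1, and the transversality estimate of Proposition 5.1.

Section 2 sets up coordinates, and Section 3 constructs the approximate solutions. Section 4 describes the eigenfunctions with small eigenvalues, and Section 5 computes how these eigenvalues move. Section 6 solves the nonlinear problem. The theorems are proved in Section 7.

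## 2 Local Formulation of Problems

### 2.1 Geometric notions

Near $\Gamma$ write $z=y+t\mathbf n(y)$. The Euclidean metric is $g_E=dt^2+g_t$, and the volume element is $J\,dt\,dy$, where
$$g_t^{-1}=g^{-1}+2tA^\sharp+O(t^2),\qquad J=1+O(t).$$
Put $H_t=-\partial_t\log J$, so that $H_0=H$, and let $\Delta_t$ be the Laplacian of $g_t$. With $s=t/\varepsilon$,
$$\varepsilon^2\Delta=\partial_s^2-\varepsilon H_t\partial_s+\varepsilon^2\Delta_t . \tag{2.1}$$
For the layers we use the variable $x=s-d(y)$, with $d$ to be chosen.

### 2.2 Local formulation near $K$

Assume (A3), and let $(y,\rho)\in K\times\mathbb R$ be Fermi coordinates of $K$ in $\Gamma$. If $K$ is one-sided, we work equivariantly on its double cover. The functions $\Phi$, $\Theta$ and $b$ below are then sections of the normal bundle.

Given $\Phi(y)$, define $x=(x_1,x_2)\in\mathbb R^2_+$ by $\rho=\varepsilon(x_1+\Phi)$ and $t=\varepsilon x_2$. Then
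$$\varepsilon^2\Delta=\Delta_x+B_\Phi,\qquad B_\Phi\sim\varepsilon B_1+\varepsilon^2B_2[\Phi]+\cdots .$$
The coefficients of this Taylor expansion are polynomials in $x$, $\Phi$, $\nabla\Phi$ and $\nabla^2\Phi$.

**Lemma 2.1.** *The operator $B_1$ is independent of $\Phi$ and preserves parity in $x_1$. Moreover*
$$B_2[\Phi]\hat w=-(\mathcal J\Phi)\,\partial_1\hat w+e(\Phi,\nabla\Phi)+f,$$
*where $e$ is even in $x_1$ and $f$ is independent of $\Phi$.*

*Proof.* Since $K$ is minimal,
$$\Delta_\Gamma=\partial_\rho^2-(\rho Q+O(\rho^2))\partial_\rho+\Delta_{K,\rho},$$
where $\Delta_{K,\rho}$ is the Laplacian of a level set of $\rho$. Also $\Delta_t=\Delta_\Gamma+t\mathcal D_t$, where $\mathcal D_t$ is a second order operator on $\Gamma$. Let $\alpha$ and $\alpha^k$ be its coefficients of $\partial_\rho^2$ and $\partial_{y_k}\partial_\rho$.

In (2.1), replace $\partial_\rho$ by $\varepsilon^{-1}\partial_1$ and $\partial_{y_k}$ by $\partial_{y_k}-\Phi_{y_k}\partial_1$. With coefficients evaluated on $K$, this gives $B_1=\alpha x_2\partial_1^2-H\partial_2$. The part of $B_2[\Phi]\hat w$ containing $\Phi$ is
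$$-(\Delta_K\Phi+Q\Phi)\partial_1\hat w+\bigl(|\nabla\Phi|^2+x_2(\alpha_\rho\Phi-\alpha^k\Phi_{y_k})\bigr)\partial_1^2\hat w-\Phi\,(\partial_\rho H)\,\partial_2\hat w .\qquad\square$$

### 2.3 Notation for the size of errors

Fix a compact interval $I=[p_1,p_2]\subset(1,\infty)$. All estimates are for small $\varepsilon$ and are uniform in $p\in I$. Put
$$\delta=\tfrac14\min\{1,p_1-1\},\qquad\gamma=\tfrac12+\delta,\qquad \ell=\tfrac12\log\tfrac1\varepsilon,\qquad R=\ell^2 .$$

We write $f\lesssim m$ if $f\le C\ell^Cm$. We write $f=\mathcal O(m)$ if $|Df|\lesssim m$ for every product $D$, possibly empty, of the operators $\partial_x$, $\varepsilon\partial_\varepsilon$, $\partial_p$ and smooth vector fields in $y$. The symbols $O$ and $o$ have their usual meaning and hide no logarithms.

We work where $|x|\le R$, and the shifts $d$ and $\Phi$ will be $\mathcal O(1)$. So the class $\mathcal O(m)$ is the same whether derivatives are taken at fixed $x$ or at fixed unscaled coordinates.

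For $-\ell-C\le x\le0$ we have $w\ge c\varepsilon^{1/2}$. Consequently, for all $x\ge-\ell-C$,
$$\varepsilon e^{-x}\le Cw,\qquad \varepsilon e^{-x}w^{p-2}\le C\varepsilon^\delta . \tag{2.2}$$
For the second bound with $x\le 0$, use $\varepsilon e^{-x}/w\le C(\varepsilon w^{-2})^\delta$ and $p-1\ge2\delta$.

## 3 Approximate Solutions

### 3.1 The two layers

**Proposition 3.1.** *Let $\iota\in\{0,1\}$, assume* (A1) *if $\iota=1$, and let $M\ge3$. There are functions $d$ and $u$, smooth in all variables including $(\varepsilon,p)$, such that for $0\le s\le d+R$,*
$$u=w(x)+\mathcal O(\varepsilon e^{-x}),\qquad u\ge w/2,\qquad \mathcal S(u)=\mathcal O(\varepsilon^Mw),\qquad u_s|_{s=0}=0 .$$
*If $\iota=0$, then $d=0$. If $\iota=1$, then*
$$d=d_*+\mathcal O(\varepsilon^\delta),\qquad e^{-d}u_{ss}|_{s=0}=\frac{\sigma\varepsilon H}{c_p}+\mathcal O(\varepsilon^{1+\delta}). \tag{3.1}$$

*Proof.* We work on $0\le x\le R$ if $\iota=0$, and on $-d_*-1\le x\le R$ if $\iota=1$.

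**Step 1: a solution operator.** Let $\zeta$ be the even solution of $L\zeta=0$ with $w''\zeta-w'\zeta'=1$. Since $(\zeta/w')'=-1/w'^2$, formula (1.2) gives
$$\zeta=\frac{e^{|x|}}{2c_p}\bigl(1+\mathcal O(e^{-4\delta|x|})\bigr).$$
Define
$$Gf=w'\int_0^x\zeta f+\zeta\int_x^Rw'f .$$
Then $-LGf=f$ and $(Gf)'(0)=0$. Direct integration shows that $G$ maps $\mathcal O(e^{-x})$ into itself. The function $v_*=Gw'$ satisfies
$$v_*=\frac{\sigma}{2c_p}e^{-x}\bigl(1+\mathcal O(e^{4\delta x})\bigr)\qquad\text{for }x\le0 . \tag{3.2}$$

**Step 2: the equation.** For $v=v(y,x)$, formula (2.1) gives
$$\mathcal S(w+v)=-Lv-\varepsilon Hw'-F(v,d),$$
where
$$F(v,d)=\varepsilon Hv_x+B_d(w+v)-\bigl[(w+v)^p-w^p-pw^{p-1}v\bigr].$$
Here $B_d=\varepsilon(H_t-H)\partial_x-\varepsilon^2\Delta_t$, with $t=\varepsilon(x+d)$ and with $\partial_{y_k}$ replaced by $\partial_{y_k}-d_{y_k}\partial_x$.

Call $v$ *admissible* if $v=\varepsilon Hv_*+\mathcal O(\varepsilon^{1+\delta}e^{-x})$. Call $d$ admissible if $d=0$ (for $\iota=0$) or $d=d_*+\mathcal O(\varepsilon^\delta)$ (for $\iota=1$).

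An admissible $v$ satisfies $|v|\lesssim\varepsilon^{1/2}w$ for $x\ge-\ell/2$. For $x\le-\ell/2$ it is positive, by (3.2) and (A1). Hence $w+\theta v\ge w/2$ for $0\le\theta\le1$, and (2.2) gives
$$(w+v)^{p-1}-w^{p-1}=\mathcal O(\varepsilon e^{-x}w^{p-2})=\mathcal O(\varepsilon^\delta). \tag{3.3}$$
The coefficients of $B_d$ are $\mathcal O(\varepsilon^2)$. So $F(v,d)=\mathcal O(\varepsilon^{1+\delta}e^{-x})$ for admissible pairs.

Suppose two admissible pairs satisfy $v-\tilde v=\mathcal O(\varepsilon^{1+m}e^{-x})$ and $d-\tilde d=\mathcal O(\varepsilon^m)$. The mean value formula and (3.3) give
$$F(v,d)-F(\tilde v,\tilde d)=\mathcal O(\varepsilon^{1+m+\delta}e^{-x}). \tag{3.4}$$

**Step 3: the boundary condition.** If $\iota=0$, put $d[v]=0$. If $\iota=1$, note that (1.3) means
$$c_pe^{-d_*}=\frac{\sigma\varepsilon H}{2c_p}\,e^{d_*}. \tag{3.5}$$
By (1.2) and (3.2), for admissible $v$ and $|\xi|\le1$,
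$$(w+v)_x\big|_{x=-d_*-\xi}=c_pe^{-d_*}\bigl(-2\sinh\xi+\mathcal O(\varepsilon^\delta)\bigr).$$
This has a unique zero $\xi$, and implicit differentiation gives $\xi=\mathcal O(\varepsilon^\delta)$. Put $d[v]=d_*+\xi$.

If $v-\tilde v=\mathcal O(\varepsilon^{1+m}e^{-x})$, the two expressions in parentheses differ by $\mathcal O(\varepsilon^m)$. Hence $d[v]-d[\tilde v]=\mathcal O(\varepsilon^m)$.

**Step 4: iteration.** Put $v_1=\varepsilon Hv_*$ and
$$v_{j+1}=\varepsilon Hv_*+GF(v_j,d[v_j]).$$
By induction and (3.4), every $v_j$ is admissible and $v_{j+1}-v_j=\mathcal O(\varepsilon^{1+j\delta}e^{-x})$. Therefore, with $d=d[v_{j+1}]$,
$$\mathcal S(w+v_{j+1})=F(v_j,d[v_j])-F(v_{j+1},d[v_{j+1}])=\mathcal O(\varepsilon^{1+(j+1)\delta}e^{-x}).$$
Take $j\delta\ge M$ and $u=w+v_{j+1}$, and apply (2.2). The Neumann condition follows from $(Gf)'(0)=0$ if $\iota=0$, and from Step 3 if $\iota=1$. Finally, (3.1) follows from (1.2), (3.2) and (3.5). $\square$

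### 3.2 The tube

**Proposition 3.2.** *Assume* (A3) *and let $M\ge3$. There are $\Phi=\Phi_0(y,p)+\mathcal O(\varepsilon)$ and $u$ such that, for $|x|\le R$,*
$$u=\hat w+\mathcal O(\varepsilon\hat w),\qquad\mathcal S(u)=\mathcal O(\varepsilon^M\hat w),\qquad\partial_2u|_{x_2=0}=0 .$$

*Proof.* Insert the formal series $u=\hat w+\sum_{j\ge1}\varepsilon^ju_j$ and $\Phi=\sum_{j\ge0}\varepsilon^j\Phi_j$, with $u_j$ in the class $\mathcal W$ of Appendix A. The quotients $u_j/\hat w$ grow at most polynomially, so the Taylor coefficients of $u^p$ also lie in $\mathcal W$.

At order $\varepsilon$ we need $\hat Lu_1=B_1\hat w$. The right side is even in $x_1$, so Lemma A.2 gives $u_1$. By Lemma 2.1, the equation at order $\varepsilon^j$, $j\ge2$, is
$$\hat Lu_j=-(\mathcal J\Phi_{j-2})\partial_1\hat w+e_j+f_j .$$
Here $e_j$ is even in $x_1$ and depends on $\Phi_0,\dots,\Phi_{j-2}$. The term $f_j$ depends only on $u_1,\dots,u_{j-1}$ and $\Phi_0,\dots,\Phi_{j-3}$.

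Since $\mathcal J$ is invertible, a unique $\Phi_{j-2}$ makes the right side orthogonal to $\partial_1\hat w$ for every $y$. Lemma A.2 then gives $u_j$. Truncate the series at order $M$ and apply Taylor's formula on $|x|\le R$. $\square$

### 3.3 Summary

Let $\chi=\chi_0(|x|/R)$, where $\chi_0$ is a smooth cut-off equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. For each of the three types define
$$U=\chi u,\qquad V=p\chi u^{p-1},\qquad\mathbb L=-\varepsilon^2\Delta+1-V,$$
with $U$ and $V$ extended by zero. The operator $\mathbb L$ carries Neumann conditions on $\Omega$.

In the cut-off region, every positive power of $u$ is smaller than every power of $\varepsilon$. We absorb such terms without comment. The function $U$ satisfies the Neumann condition, $V$ is bounded, and
$$|\mathcal S(U)|\lesssim\varepsilon^M,\qquad|U-W_\iota|\lesssim\varepsilon^\delta,\qquad|V-pU^{p-1}|=O(\varepsilon^m)\ \text{ for all }m. \tag{3.6}$$

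## 4 The Eigenfunctions of $\mathbb L$ with Small Eigenvalues

For $\iota=0,1$ put $(\Sigma,n,\lambda_\iota)=(\Gamma,1,\lambda)$. For $\iota=2$ put $(\Sigma,n,\lambda_\iota)=(K,2,\hat\lambda)$.

On $\Omega$ we use the product $\langle f,f'\rangle=\varepsilon^{-n}\int_\Omega ff'$. Near $\Sigma$ it equals $\int_\Sigma(f,f')_y\,dy$. Here $(f,f')_y$ is the integral of $ff'$ over the cross-section at $y$, in the variable $x$, with a density $1+\mathcal O(\varepsilon)$. On $\Sigma$ we use the ordinary $L^2$ norm. In both cases $\|f\|_k=\sum_{j\le k}\|(\varepsilon\nabla)^jf\|$.

### 4.1 The cross-sectional modes

For the layers, let $\psi_0$ and $\psi_1$ be the functions
$$\chi u^q\qquad\text{and}\qquad\chi\,(u_s+\kappa e^{-s}),\qquad \kappa=u_{ss}|_{s=0},$$
normalized so that $(\psi_i,\psi_i)_y=1$. For $\iota=0$ only $\psi_0$ is used, and all terms containing $\psi_1$ or $b$ are absent.

For the tube, put $\psi_0=\chi\hat Z$ and $\psi_1=\chi\,\partial_1u/\|\partial_1\hat w\|_{L^2(\mathbb R^2_+)}$. Here $\hat Z$ is the first eigenfunction of $\hat L$, normalized in $L^2(\mathbb R^2_+)$.

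All these functions satisfy the Neumann condition. They differ by $\mathcal O(\varepsilon^\delta)$ from the corresponding normalized eigenfunctions of $L$ or $\hat L$.

**Lemma 4.1.** *We have $(\psi_i,\psi_j)_y=\delta_{ij}+\mathcal O(\varepsilon)$ and*
$$\mathbb L\psi_0=-\lambda_\iota\psi_0+r_0,\qquad\mathbb L\psi_1=r_1,\qquad r_i=\mathcal O(\varepsilon^\gamma).$$
*For the layers there are smooth functions $\nu(y,p)$ and $\tau(y,p)$, independent of $\varepsilon$, such that*
$$(r_0,\psi_0)_y=\varepsilon\nu+\mathcal O(\varepsilon^{1+\delta}),\qquad(s\psi_0,\psi_0)_y=\iota\ell+\tau+\mathcal O(\varepsilon^\delta),$$
$$(r_1,\psi_1)_y=-2\varepsilon H+\mathcal O(\varepsilon^{1+\delta}),\qquad(r_1,\psi_0)_y=\mathcal O(\varepsilon).$$

*Proof.* For the tube, the claims follow at once from Proposition 3.2 and $B_\Phi=\mathcal O(\varepsilon)$.

For the layers, put $\mathbb L^\circ=-\partial_s^2+\varepsilon H_t\partial_s+1-pu^{p-1}$. The remaining term $\varepsilon^2\Delta_t$ contributes only $\mathcal O(\varepsilon^2)$ when applied to $\psi_i$. By Proposition 3.1,
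$$u_{ss}-\varepsilon H_tu_s-u+u^p=\mathcal O(\varepsilon^2w). \tag{4.1}$$

*The mode $\psi_0$.* Let
$$E=\tfrac12u_s^2-\tfrac12u^2+\tfrac1{p+1}u^{p+1},\qquad\omega=\min\{1,e^{-2x}\}.$$
By (4.1), $E_s=\varepsilon Hw'^2+\mathcal O(\varepsilon^2\omega)$. Integrating from $x=R$, we get on the support of $\chi$
$$E=-\varepsilon H\int_x^\infty w'^2+\mathcal O(\varepsilon^2\omega).$$
Using (4.1), $u_s^2=2E+u^2-u^{p+1}/q$ and $2q-1=p$, we compute
$$\mathbb L^\circ u^q=-\lambda u^q-2q(q-1)Eu^{q-2}+\mathcal O(\varepsilon^2).$$
Now $\varepsilon\omega w^{q-2}\le C(\varepsilon+\varepsilon^{q/2})\le C\varepsilon^\gamma$, which bounds $r_0$.

By (3.3),
$$\int Eu^{2q-2}=\int Eu^{p-1}=-\varepsilon H\int w^{p-1}\Bigl(\int_x^\infty w'^2\Bigr)dx+\mathcal O(\varepsilon^{1+\delta}).$$
The last integral is over $\mathbb R_+$ if $\iota=0$ and over $\mathbb R$ if $\iota=1$. This gives the formula for $(r_0,\psi_0)_y$. The formula for $(s\psi_0,\psi_0)_y$ follows from $s=d+x$, since $d_*-\ell$ depends only on $(y,p)$.

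*The mode $\psi_1$* ($\iota=1$). By (3.1),
$$\kappa e^{-s}=\Bigl(\frac{\sigma\varepsilon H}{c_p}+\mathcal O(\varepsilon^{1+\delta})\Bigr)e^{-x}.$$
Differentiating (4.1) gives $\mathbb L^\circ u_s=\mathcal O(\varepsilon^2w)$. Hence
$$\mathbb L^\circ(u_s+\kappa e^{-s})=-pu^{p-1}\kappa e^{-s}+\mathcal O(\varepsilon^2e^{-x}).$$
Since $\varepsilon e^{-x}w^{p-1}\le C(\varepsilon+\varepsilon^{p/2})\le C\varepsilon^\gamma$, this bounds $r_1$. It also gives $(r_1,\psi_0)_y=\mathcal O(\varepsilon)$.

Next, $u_s+\kappa e^{-s}=w'+\mathcal O(\varepsilon e^{-x})$. By (2.2) and (3.3),
$$(r_1,\psi_1)_y=-\frac{\varepsilon H}{c_p}\int_{\mathbb R}pw^{p-1}w'e^{-x}+\mathcal O(\varepsilon^{1+\delta}).$$
The integral equals
$$\int_{\mathbb R}w^pe^{-x}=\int_{\mathbb R}(w-w'')e^{-x}=\bigl[-(w+w')e^{-x}\bigr]_{-\infty}^{\infty}=2c_p .$$
Finally, $\int u^qu_s\,ds=-u^{q+1}|_{s=0}/(q+1)=\mathcal O(\varepsilon)$, because $u|_{s=0}=\mathcal O(\varepsilon^{1/2})$. So $(\psi_0,\psi_1)_y=\mathcal O(\varepsilon)$. $\square$

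### 4.2 Decomposition of the eigenfunctions

For a pair $\mathbf a=(a,b)$ of functions on $\Sigma$, put
$$\Psi_{\mathbf a}=a\psi_0+b\psi_1,\qquad P\mathbf a=(-\varepsilon^2\Delta_\Sigma a-\lambda_\iota a,\ -\varepsilon^2\Delta_\Sigma b).$$
Lemma 4.1 and the product rule give
$$\mathbb L\Psi_{\mathbf a}=\Psi_{P\mathbf a}+\mathcal R\mathbf a . \tag{4.2}$$
Here $\mathcal R$ is an operator of order two in $\varepsilon\nabla_y$, whose coefficients are $\mathcal O(\varepsilon^\gamma)$ and are supported in $|x|\le R$. So both $\mathcal R\mathbf a$ and its parameter derivatives at fixed $\mathbf a$ have norm $\lesssim\varepsilon^\gamma\|\mathbf a\|_2$.

For the rest of this section and in Section 5, $\phi$ satisfies
$$\mathbb L\phi=\mu\phi,\qquad\|\phi\|=1,\qquad|\mu|\le\varepsilon^3. \tag{4.3}$$
Write $\phi=\Psi_{\mathbf a}+\phi^\perp$, where $(\phi^\perp,\psi_i)_y=0$ for all $y$ and $i$. Elliptic estimates in $\Omega/\varepsilon$ give $\|\phi\|_4+\|\mathbf a\|_4\lesssim1$.

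**Lemma 4.2.** *We have $\|\phi^\perp\|_1+\|P\mathbf a\|\lesssim\varepsilon^\gamma$. Consequently $\|a\|^2+\|b\|^2=1+o(1)$, and*
$$\bigl|\,\|\varepsilon\nabla a\|^2-\lambda_\iota\|a\|^2\bigr|+\|\varepsilon\nabla b\|^2\lesssim\varepsilon^\gamma. \tag{4.4}$$
*For every $f\in H^1(\Sigma)$,*
$$\Bigl|\int_\Sigma af\Bigr|\lesssim\|\varepsilon\nabla f\|+\varepsilon^\gamma\|f\| . \tag{4.5}$$
*In particular $|\int_\Sigma m\,ab|\lesssim\varepsilon^{1/4}$ whenever $m=\mathcal O(1)$.*

*Proof.* We first show that the quadratic form $\mathfrak q$ of $\mathbb L$ is coercive on $\phi^\perp$. Choose $\eta_1^2+\eta_2^2=1$ such that $\eta_1=1$ for $|x|\le\ell/4$, $\eta_1=0$ for $|x|\ge\ell/2$, and $\varepsilon|\nabla\eta_i|\le C/\ell$. Then
$$\mathfrak q(\phi^\perp)\ge\mathfrak q(\eta_1\phi^\perp)+\mathfrak q(\eta_2\phi^\perp)-C\ell^{-2}\|\phi^\perp\|^2 .$$
On the support of $\eta_2$ we have $V=o(1)$, so the second term is at least $\frac12\|\eta_2\phi^\perp\|^2$.

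In the first term, keep only the derivatives along the cross-sections. On each cross-section we get an $o(1)$ perturbation of the form of $L$ on $\mathbb R_+$, of $L$ on $\mathbb R$, or of $\hat L$ on $\mathbb R^2_+$. The projections of $\eta_1\phi^\perp$ onto the nonpositive eigenspaces of these Neumann problems are $o(1)(\phi^\perp,\phi^\perp)_y^{1/2}$. Hence $\mathfrak q(\phi^\perp)\ge c\|\phi^\perp\|^2$. As $V$ is bounded, also $\mathfrak q(\phi^\perp)\ge c\|\phi^\perp\|_1^2$.

By (4.2), $\mathfrak q(\phi^\perp)=\mu\|\phi^\perp\|^2-\langle\mathcal R\mathbf a,\phi^\perp\rangle$. Thus $\|\phi^\perp\|_1\lesssim\varepsilon^\gamma$.

Testing (4.3) with $\Psi_{P\mathbf a}$ gives
$$\|\Psi_{P\mathbf a}\|^2=\mu\langle\phi,\Psi_{P\mathbf a}\rangle-\langle\mathcal R\mathbf a,\Psi_{P\mathbf a}\rangle-\langle\phi^\perp,\mathcal RP\mathbf a\rangle\lesssim\varepsilon^\gamma\|P\mathbf a\|+\varepsilon^{2\gamma}.$$
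So $\|P\mathbf a\|\lesssim\varepsilon^\gamma$. Pairing the components of $P\mathbf a$ with $a$ and $b$ gives (4.4). Pairing the first component with $f$ gives (4.5). For the last claim take $f=mb$. $\square$

### 4.3 Derivatives with respect to the parameters

Introduce the vector fields
$$Y=\varepsilon\partial_\varepsilon,\qquad X=\partial_p+\beta Y,\qquad\beta=\frac{\lambda'(p)}{2\lambda(p)}>0 .$$
In the coordinates $(r,p)$ with $r=\log(\varepsilon/\sqrt{\lambda(p)})$, they are $Y=\partial_r$ and $X=\partial_p$. For a linear combination $D$ of $X$ and $Y$, put
$$\dot\mu(D)=\langle(D\mathbb L)\phi,\phi\rangle .$$
Let $\mathcal Q(\mathbf a)=\langle\mathbb L\Psi_{\mathbf a},\Psi_{\mathbf a}\rangle$. We denote by $D\mathcal Q$ its derivative with $\mathbf a$ held fixed.

**Lemma 4.3.** *For $D\in\{X,Y\}$ we have $|\mathcal Q(\mathbf a)|+|\dot\mu(D)-D\mathcal Q(\mathbf a)|\lesssim\varepsilon^{1+2\delta}$.*

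*Proof.* Write $\Psi=\Psi_{\mathbf a}$, and note that $2\gamma=1+2\delta$. The bound on $\mathcal Q$ follows from
$$\mathcal Q(\mathbf a)=\mu\langle\Psi,\phi\rangle-\langle\mathcal R\mathbf a,\phi^\perp\rangle .$$

Let $D\Psi=aD\psi_0+bD\psi_1$, the derivative being taken at fixed points of $\Omega$. This function satisfies the Neumann condition, so $\langle\mathbb LD\Psi,\phi\rangle=\mu\langle D\Psi,\phi\rangle$ is negligible. Add twice this quantity to $\dot\mu(D)$, and use $|\langle(D\mathbb L)\phi^\perp,\phi^\perp\rangle|\lesssim\varepsilon^{2\gamma}$. Up to an error $\lesssim\varepsilon^{2\gamma}$,
$$\dot\mu(D)=\langle(D\mathbb L)\Psi,\Psi\rangle+2\langle\mathbb LD\Psi,\Psi\rangle+2\langle D(\mathbb L\Psi),\phi^\perp\rangle .$$
The first two terms add up to $D\mathcal Q+n(D\log\varepsilon)\mathcal Q$. By (4.2),
$$D(\mathbb L\Psi)=\Psi_{(DP)\mathbf a}+\sum_i(P\mathbf a)_iD\psi_i+(D\mathcal R)\mathbf a .$$
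The first summand is orthogonal to $\phi^\perp$. The others have norm $\lesssim\varepsilon^\gamma$, and so does $\phi^\perp$. $\square$

## 5 Transversality of the Resonances

**Proposition 5.1.** *Let $\phi$ satisfy (4.3), and let $C_0>0$ be fixed. The following hold for small $\varepsilon$.*

1. *For $\iota=0$: $\dot\mu(Y)\ge c$ and $|\dot\mu(X)|\le C\varepsilon$.*
2. *For $\iota=1$, under* (A1)*: $\dot\mu(Y)\ge c\varepsilon$.*
3. *For $\iota=1$, under* (A1) *and* (A2)*: $\dot\mu(X+\theta Y)\ge c\varepsilon$ whenever $|\theta|\le C_0\varepsilon$.*
4. *For $\iota=2$, if $(\hat\lambda/\lambda)'\ne0$ on $I$: $\pm\dot\mu(X+\theta Y)\ge c$ whenever $|\theta|\le C_0\varepsilon$, with a sign depending only on $I$.*

### 5.1 Estimates for the layers

Write $(a_0,a_1)=(a,b)$, and let $\nabla$ and $\cdot$ refer to $g_t$ in the next formula. Integration by parts along $\Gamma$ gives
$$\langle\mathbb L(a_i\psi_i),a_j\psi_j\rangle=\int_\Gamma a_ia_j(\mathbb L\psi_i,\psi_j)_y+\varepsilon^2\int_\Gamma\!\int\bigl[\psi_i\psi_j\nabla a_i\cdot\nabla a_j+a_j\nabla a_i\cdot(\psi_i\nabla\psi_j-\psi_j\nabla\psi_i)\bigr]J\,ds .$$
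Use this with $(i,j)=(0,0)$ and $(1,1)$, and twice with $(i,j)=(1,0)$. Lemma 4.1 and the expansion of $g_t^{-1}$ yield
$$\begin{aligned}\mathcal Q(\mathbf a)={}&\int_\Gamma\Bigl[|\varepsilon\nabla a|^2-\lambda a^2+2\varepsilon(\iota\ell+\tau)A(\varepsilon\nabla a,\varepsilon\nabla a)+\varepsilon\nu a^2\Bigr]\\&+\int_\Gamma\Bigl[|\varepsilon\nabla b|^2-2\varepsilon Hb^2\Bigr]+\mathcal Q'(\mathbf a).\end{aligned} \tag{5.1}$$
The integrand of $\mathcal Q'$ consists of two kinds of terms:

- quadratic terms in $(\mathbf a,\varepsilon\nabla\mathbf a)$ with coefficients $\mathcal O(\varepsilon^{1+\delta})$;
- the products $\varepsilon\nabla b\otimes\varepsilon\nabla b$, $\ \varepsilon\nabla a\otimes\varepsilon\nabla b$, $\ a\,\varepsilon\nabla b$ and $ab$, with coefficients $\mathcal O(\varepsilon)$.

This structure is preserved by $X$ and $Y$. By Lemma 4.2, the quantities $\mathcal Q'$, $X\mathcal Q'$ and $Y\mathcal Q'$ are all $\lesssim\varepsilon^{1+\delta}$ in absolute value.

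By Lemma 4.3,
$$\dot\mu(Y)=(Y-2)\mathcal Q+o(\varepsilon),\qquad\dot\mu(X)=(X-2\beta)\mathcal Q+o(\varepsilon).$$
The operator $X-2\beta$ annihilates both $\varepsilon^2$ and $\lambda$, and $Y\ell=-\frac12$. Hence (5.1) and (4.4) give
$$\dot\mu(Y)=(2\lambda+o(1))\|a\|^2+2\varepsilon\int_\Gamma Hb^2+o(\varepsilon), \tag{5.2}$$
$$\dot\mu(X)=2\beta\varepsilon\Bigl[\iota\ell\int_\Gamma A(\varepsilon\nabla a,\varepsilon\nabla a)+\int_\Gamma Hb^2\Bigr]+O(\varepsilon)\|a\|^2+o(\varepsilon). \tag{5.3}$$
Since $\|a\|^2+\|b\|^2=1+o(1)$, statements 1 and 2 follow. For statement 3 we need a Rellich identity.

**Lemma 5.2.** *For $\iota=1$ and any smooth tangent field $T$,*
$$\Bigl|\int_\Gamma(\mathcal L_Tg)(\varepsilon\nabla a,\varepsilon\nabla a)\Bigr|\lesssim\varepsilon^\delta .$$

*Proof.* Extend $T$ to a smooth field $\tilde T$ on $\overline\Omega$ whose components in the coordinates $(y,t)$ are $(T(y),0)$ near $\Gamma$. Multiply (4.3) by $2\tilde T\phi+(\operatorname{div}\tilde T)\phi$ and integrate. There are no boundary terms, and we obtain
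$$\frac1\varepsilon\int_\Omega\Bigl[(\mathcal L_{\tilde T}g_E)(\varepsilon\nabla\phi,\varepsilon\nabla\phi)+(\tilde TV)\phi^2\Bigr]=-\varepsilon\int_\Omega\phi\,\nabla\phi\cdot\nabla\operatorname{div}\tilde T=O(\varepsilon).$$
Replacing $\phi$ by $\Psi_{\mathbf a}$ on the left costs $\lesssim\varepsilon^\gamma$.

On the support of $\Psi_{\mathbf a}$ we have $\mathcal L_{\tilde T}g_E=\mathcal L_Tg_t$, which has no $dt$ component. By (4.4), the first term therefore equals the integral in the statement, up to an error $\lesssim\varepsilon^{1/4}$.

For the second term, (3.3) gives
$$\tilde TV=-(Td)\,(pw^{p-1})'(x)+\mathcal O(\varepsilon^\delta).$$
The leading part is odd in $x$, so $((\tilde TV)\psi_i,\psi_i)_y=\mathcal O(\varepsilon^\delta)$. The mixed term has the form $\int m\,ab$ with $m=\mathcal O(1)$, and Lemma 4.2 applies. $\square$

By (A2), Lemma 5.2 and (4.4),
$$\int_\Gamma A(\varepsilon\nabla a,\varepsilon\nabla a)\ge c\|a\|^2-C\ell^C\varepsilon^\delta .$$
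So (5.2) and (5.3) give, for $|\theta|\le C_0\varepsilon$,
$$\dot\mu(X+\theta Y)\ge c\varepsilon\bigl(\ell\|a\|^2+\|b\|^2\bigr)-C(1+C_0)\varepsilon\|a\|^2-o(\varepsilon).$$
Since $\ell\to\infty$, statement 3 follows.

### 5.2 Estimates for the tube

We first show that $b$ is small. Let $\Theta$ be the solution of $\mathcal J\Theta=b$, so that $\|\Theta\|_{H^2}\le C\|b\|$.

Keep the expression $u(y,x)$ fixed, replace $\Phi$ by $\Phi+\theta\Theta$ in the definition of $x_1$, and differentiate $\mathcal S(u)$ at $\theta=0$. Lemma 2.1 and Proposition 3.2 give
$$\mathbb L(\Theta\chi\partial_1u)=\varepsilon^2\chi\bigl[-b\,\partial_1\hat w+e'\Theta\bigr]+f,\qquad\|f\|\lesssim\varepsilon^3\|\Theta\|_{H^2}.$$
Here $e'$ is the linearization of $e$. It is of first order in $\Theta$, and $e'\Theta$ is even in $x_1$.

Pair this identity with $\phi$ and divide by $\varepsilon^2$. Using $|\mu|\le\varepsilon^3$, parity and Lemma 4.2, we find
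$$\|b\|^2\lesssim\Bigl|\int_Ka\,f_1\Bigr|+\varepsilon^\gamma\|b\|,\qquad f_1=\int_{\mathbb R^2_+}(e'\Theta)\hat Z\,dx .$$
Since $\|f_1\|_{H^1}\le C\|b\|$, estimate (4.5) yields $\|b\|\lesssim\varepsilon^\gamma$. Thus $\|a\|=1+o(1)$.

By (4.2), $\mathcal Q$ equals $\int_K(|\varepsilon\nabla a|^2-\hat\lambda a^2+|\varepsilon\nabla b|^2)$ plus a form with coefficients $\mathcal O(\varepsilon^\gamma)$. Lemma 4.3 and (4.4) now give
$$\dot\mu(Y)=2\hat\lambda+o(1),\qquad\dot\mu(X)=2\beta\hat\lambda-\hat\lambda'+o(1)=-\hat\lambda\,\bigl(\log(\hat\lambda/\lambda)\bigr)'+o(1).$$
This proves statement 4 and completes the proof of Proposition 5.1. $\square$

## 6 Solving the Nonlinear Problem

**Proposition 6.1.** *Given $m$, there is $M=M(m,I,N)$ with the following property. If $\varepsilon$ is small and the operator $\mathbb L$ of type $\iota$ has no eigenvalue in $[-\varepsilon^{m+1},\varepsilon^{m+1}]$, then (1.1) has a solution of type $\iota$.*

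*Proof.* Let $\mathbb L\varphi=f$. Since $V$ is bounded, local elliptic estimates on balls of radius $\varepsilon$ and the spectral theorem give
$$\|\varphi\|_\infty\le C\bigl(\varepsilon^{-N/2}\|\varphi\|_{L^2(\Omega)}+\|f\|_\infty\bigr)\le\varepsilon^{-n_0}\|f\|_\infty,\qquad n_0=m+N+1 .$$
Consider the fixed point problem
$$\varphi=\mathbb L^{-1}\bigl[\mathcal S(U)+(U+\varphi)_+^p-U^p-V\varphi\bigr]$$
in the ball $\|\varphi\|_\infty\le\varepsilon^{n_1}$ of $C(\overline\Omega)$, where $n_1=(n_0+1)/(4\delta)$.

By (3.6), the expression in brackets has Lipschitz constant at most $C\varepsilon^{4\delta n_1}=C\varepsilon^{n_0+1}$ on this ball. If $M\ge n_0+n_1+1$, the map is therefore a contraction of the ball into itself.

The function $\tilde u=U+\varphi$ is nonzero and solves $-\varepsilon^2\Delta\tilde u+\tilde u=\tilde u_+^p$ with Neumann conditions. It is positive by the maximum principle, and hence smooth. By (3.6) it is of type $\iota$. $\square$

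## 7 Proof of the Main Theorems

### 7.1 The set of simultaneous resonances

Fix $m\ge5$ and take $M$ from Proposition 6.1. Let $\mu^\iota_1\le\mu^\iota_2\le\cdots$ be the eigenvalues of the operator of type $\iota$, as functions of $(r,p)$. By min-max they are locally Lipschitz.

Along a segment with direction $D$, the derivative of $\mu_j^\iota$ equals almost everywhere $\dot\mu(D)$ for some corresponding normalized eigenfunction. To see this, take eigenfunctions $\phi_k$ at parameters converging to a point of differentiability. A subsequence converges to an eigenfunction $\phi$, and
$$(\mu_k-\mu)\int\phi_k\phi=\int\phi_k(\mathbb L_k-\mathbb L)\phi .$$
Now pass to the limit in the difference quotient. In particular, eigenvalues in $[-1,1]$ move with speed $\lesssim1$.

For small $h=2^{-i}$ consider the rectangle
$$\mathfrak S_h=\{(r,p):\ h\le e^r\le2h,\ p\in I\}.$$
On it $\varepsilon$ is comparable to $h$. By Weyl's law for the Neumann Laplacian and the boundedness of $V$, only indices $j\le Ch^{-N}$ can satisfy $|\mu_j^\iota|\le1$ somewhere in $\mathfrak S_h$.

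**Lemma 7.1.** *Let $\iota\in\{1,2\}$, and assume the hypotheses of statement 3 or 4 of Proposition 5.1, respectively. Let $E_h$ be the set of $p\in I$ for which there is $(r,p)\in\mathfrak S_h$ with*
$$\min_j|\mu_j^0|\le h^m\qquad\text{and}\qquad\min_k|\mu_k^\iota|\le h^m .$$
*Then $E_h$ is covered by $Ch^{-2N-8}$ intervals of length $Ch^{m-1}$.*

*Proof.* Divide $\mathfrak S_h$ into $O(h^{-8})$ rectangles of diameter at most $h^4$. Fix one of them and a pair $(j,k)$; there are $O(h^{-2N-8})$ such choices.

Suppose that $|\mu_j^0|\le h^m$ and $|\mu_k^\iota|\le h^m$ at two points of this rectangle, and let $(\Delta r,\Delta p)$ be their difference. On the segment joining them, both eigenvalues are $\lesssim h^4$, hence at most $\varepsilon^3$ in absolute value. So Proposition 5.1 applies along the segment. Statement 1 gives
$$2h^m\ge c|\Delta r|-Ch|\Delta p| .$$
If $|\Delta p|\ge h^{m-1}$, it follows that $\theta=\Delta r/\Delta p$ satisfies $|\theta|\le C_0\varepsilon$ for a fixed $C_0$. Statement 3 or 4 then gives
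$$2h^m\ge ch|\Delta p| .$$
In either case $|\Delta p|\le Ch^{m-1}$. $\square$

### 7.2 Proof of Theorem 1.1

Let $\mathcal E$ be the set of $p>1$ for which there are arbitrarily small $\varepsilon$ with no solution of type 0 and no solution of type 1. This set does not depend on $m$ or $M$.

We have $h^m\ge\varepsilon^{m+1}$ on $\mathfrak S_h$. By Proposition 6.1, each $p\in\mathcal E\cap I$ therefore belongs to $E_{2^{-i}}$ for infinitely many $i$. If $\alpha>(2N+8)/(m-1)$, then
$$\sum_i2^{i(2N+8)}\,2^{-i(m-1)\alpha}<\infty .$$
By Lemma 7.1, $\mathcal E\cap I$ has zero $\alpha$-dimensional Hausdorff measure. Letting $m\to\infty$ shows that $\mathcal E\cap I$ has dimension zero. Finally, $(1,\infty)$ is a countable union of compact intervals. $\square$

### 7.3 Proof of Theorem 1.2

By Lemma A.1, the zeros of $(\hat\lambda/\lambda)'$ form a discrete set. Its complement in $(1,\infty)$ is a countable union of compact intervals $I$. On each of them the argument of Section 7.2 applies with $\iota=2$. This proves the first assertion.

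Condition (A3) is open by the implicit function theorem. To prove density, let $3\le N\le8$. Then $\Gamma$ contains a smooth closed connected embedded minimal hypersurface $K$. For $N=3$ this is a simple closed geodesic. For $4\le N\le8$ it is given by the theorem of Pitts and Schoen–Simon [P, SS], which holds on every closed Riemannian manifold of dimension between $3$ and $7$.

Let $f$ be the trace of $A$ on $TK$. Then $f\not\equiv0$, since otherwise $K$ would be a closed minimal submanifold of $\mathbb R^N$. Displace $\Gamma$ by $\eta\psi\mathbf n$, where $\psi$ is smooth and equals $\rho^2f(y)$ near $K$. The induced metric becomes
$$g-2\eta\psi A+O(\eta^2)\psi^2+\eta^2d\psi\otimes d\psi .$$
So the area of the graph $\rho=\theta\Phi$ changes by $-\eta\theta^2\int_Kf^2\Phi^2+O(\theta^3)$. Hence $K$ remains minimal, and its Jacobi operator becomes $\mathcal J+2\eta f^2$.

By unique continuation, $\int_Kf^2\Phi^2>0$ for every nonzero $\Phi\in\ker\mathcal J$. First order perturbation theory shows that $\mathcal J+2\eta f^2$ is invertible for all small $\eta\ne0$. $\square$

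### 7.4 Proof of Theorem 1.3

Fix $p$, and divide $\{h\le e^r\le2h\}$ into $O(h^{-4})$ intervals of length at most $h^4$. By statement 2 of Proposition 5.1, in each interval and for each $k$ the set $\{|\mu^1_k|\le h^m\}$ has diameter at most $Ch^{m-1}$.

So Proposition 6.1 applies outside a set of values of $r$ of measure $O(h^{m-N-5})$. Sum over dyadic $h\le C\epsilon$, and recall that $m$ is arbitrary. $\square$

## Appendix A. A Linear Model Problem

We use the following classical facts about the planar ground state, valid for all $p>1$; see [GNN, Kw, NT2].

- $\hat w$ is the unique positive radial decaying solution, and it minimizes $\|v\|_{H^1}^2/\|v\|_{L^{p+1}}^2$.
- $\hat w$ is comparable to $(1+|x|)^{-1/2}e^{-|x|}$.
- $\hat L$ has exactly one negative eigenvalue, and its kernel is spanned by $\partial_1\hat w$ and $\partial_2\hat w$.

Let $\mathcal W$ be the class of smooth functions of $(y,x,p)\in K\times\overline{\mathbb R^2_+}\times I$ each of whose derivatives is bounded by $C(1+|x|)^Ce^{-|x|}$.

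**Lemma A.1.** *The functions $\hat w$ and $\hat Z$ belong to $\mathcal W$. The function $\hat\lambda/\lambda$ is real analytic and nonconstant on $(1,\infty)$.*

*Proof.* Fix $p_0>1$. Let $\mathcal B$ be the Banach space of continuous radial functions $v$ with $v/\hat w_{p_0}$ bounded. Near $(\hat w_{p_0},p_0)$, the map $(v,p)\mapsto v^p$ is analytic into the radial functions that are $O(e^{-\alpha|x|})$, for some $\alpha>1$. The operator $(1-\Delta)^{-1}$ maps such functions into $\mathcal B$.

The derivative in $v$ of $v-(1-\Delta)^{-1}v^p$ is an injective compact perturbation of the identity. By the implicit function theorem and uniqueness, $p\mapsto\hat w_p\in\mathcal B$ is analytic. Elliptic estimates give $\hat w\in\mathcal W$. Also $p\mapsto\hat w_p^{p-1}\in L^\infty$ is analytic, so the simple eigenvalue $-\hat\lambda$ and its eigenfunction are analytic in $p$. The barrier argument of Lemma A.2, applied to $\hat L+\hat\lambda$, gives $\hat Z\in\mathcal W$.

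It remains to show that $\hat\lambda/\lambda$ is unbounded. Multiplying the equation by $\hat w^p$ gives $p\int\hat w^{p-1}|\nabla\hat w|^2=\int(\hat w^{2p}-\hat w^{p+1})$. Testing $\hat L$ with $\hat w^q$ then gives
$$\hat\lambda\ge\Bigl(p-\frac{q^2}p\Bigr)\varrho,\qquad\varrho=\frac{\int\hat w^{2p}}{\int\hat w^{p+1}}=\frac{\|(1-\Delta)\hat w\|_{L^2}^2}{\|\hat w\|_{H^1}^2}.$$
Since $\hat w(0)\ge1$, the embedding $H^{5/4}\subset L^\infty$ and interpolation yield $1\le C\|\hat w\|_{H^1}^2\varrho^{1/4}$.

The test function $\min\{1,p^{-1}\log_+(1/|x|)\}$ shows that the minimum $S_p$ of the quotient above is at most $C/p$. Hence, for large $p$,
$$\|\hat w\|_{H^1}^2=S_p^{(p+1)/(p-1)}\le C/p .$$
Thus $\varrho\ge cp^4$ and $\hat\lambda\ge cp^5$, while $\lambda\le p^2$. $\square$

**Lemma A.2.** *Let $f\in\mathcal W$ satisfy $\int_{\mathbb R^2_+}f\,\partial_1\hat w\,dx=0$ for all $(y,p)$. Then there is a unique $v\in\mathcal W$ such that*
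$$\hat Lv=f\ \text{ in }\mathbb R^2_+,\qquad\partial_2v|_{x_2=0}=0,\qquad\int_{\mathbb R^2_+}v\,\partial_1\hat w\,dx=0 .$$

*Proof.* By even reflection, the Neumann kernel of $\hat L$ on $\mathbb R^2_+$ is spanned by $\partial_1\hat w$. The Fredholm alternative gives a unique solution in $H^2$, which depends smoothly on $(y,p)$.

For $k\ge1$ and large $|x|$,
$$\hat L\bigl(|x|^ke^{-|x|}\bigr)\ge k|x|^{k-1}e^{-|x|}.$$
The maximum principle outside a large half-disc gives $|v|\le C(1+|x|)^Ce^{-|x|}$. Schauder estimates give the same bound for the derivatives in $x$. Derivatives in $y$ and $p$ satisfy equations of the same form, and are bounded by induction. $\square$
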